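\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\run}[1]{\langle #1\rangle}
\newcommand{\tri}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\qt}[1]{\textnormal{`$#1$'}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\err}{\mathit{error}}
\newcommand{\exec}{\mathit{exec}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\any}{\text{\textunderscore}}
\newcommand{\NN}{\mathbb{N}}

\title{Nested Hoare Triples and Frame Rules without Recursive Worlds}
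\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-order store, separation logic, frame rule, step-indexing}

\begin{document}

\begin{abstract}
Schwinghammer, Birkedal, Reus and Yang extended separation logic by nested
Hoare triples, recursive assertions and a deep frame rule, in order to reason
about code stored on the heap. Their soundness proof, like its step-indexed
variant, rests on a space of Kripke worlds that solves a recursive equation in
ultrametric spaces.

We prove the whole logic sound with worlds that are just sets of states. Framing
an assertion $R$ onto a world $w$ gives the world $\den{R}w*w$, and the laws of
invariant extension reduce to the associativity of separating conjunction. The
result holds both for the operational semantics of programs and for the original
denotational one.
\end{abstract}

\maketitle

\section{Introduction}

When a heap cell can hold code, a program logic needs some way of saying what
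that code does. In separation logic \cite{Reynolds02} this can be done by letting
Hoare triples occur inside assertions. Local reasoning then calls for a
\emph{deep} frame rule, which adds an invariant to a triple and also to all
triples nested in its pre- and postcondition.

Schwinghammer, Birkedal, Reus and Yang \cite{SBRY} showed that this principle is
unsound as an axiom. Their main result is that it is sound as an inference rule,
together with the shallow frame axiom, recursive assertions and a rule for
running stored code. The proof interprets assertions relative to a world, which
records the invariants framed in so far. Invariants are themselves assertions,
so worlds are taken to solve an equation
$W\cong\frac12\cdot(W\to\mathit{UAdm})$, where $\mathit{UAdm}$ is a metric space
of sets of heaps. This uses the theorem of America and Rutten \cite{AR89}.
Composition of worlds is then obtained as a second fixed point, and an induction
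on distances shows it to be associative. The step-indexed method of Birkedal et
al.\ \cite{BRSSTY} replaces $\mathit{UAdm}$ by something more elementary, but it
keeps the recursive worlds.

In this article we show that the logic does not need them. We contribute:
\begin{enumerate}
\item the observation that a world matters only through a single set of states,
  so that neither worlds nor their composition have to be defined recursively;
\item a short soundness proof for all rules of the logic, in the resulting
  step-indexed model; and
\item a transfer of the result to the denotational semantics used in
  \cite{SBRY}, by a standard adequacy argument that does not mention assertions.
\end{enumerate}
The only outside result needed for (1) and (2) is Banach's fixed point theorem,
which interprets recursive assertions.

\subsection*{Outline}
Sections~\ref{sec:syntax} and~\ref{sec:rules} recall the language and the logic,
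and state the soundness theorem. Section~\ref{sec:model} builds the model and
verifies the rules. Section~\ref{sec:den} treats the denotational semantics. The
conclusion compares the proof with earlier ones.

\section{Programs and Assertions}\label{sec:syntax}

\subsection{Programming language}
Expressions and commands are those of \cite{SBRY}. Variables are immutable, and
$\qt C$ is the command $C$ regarded as data.
\begin{align*}
e &::= x \mid 0\mid 1\mid -1\mid\dots\mid e_1+e_2\mid\dots\mid \qt C\\
C &::= \kw{skip}\mid C_1;C_2\mid \kw{if}\ e_1{=}e_2\ \kw{then}\ C_1\ \kw{else}\ C_2
   \mid \kw{let}\ x=\kw{new}(e_0,\dots,e_m)\ \kw{in}\ C\\
  &\quad\mid \kw{free}\ e\mid [e_1]:=e_2\mid \kw{let}\ x=[e]\ \kw{in}\ C\mid\kw{eval}\,[e]
\end{align*}
We also allow a constant $\kw{undef}$ and a set of further constants, which play
no role until Section~\ref{sec:den}. We identify phrases that differ in the names
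of bound variables. We also identify a closed arithmetic subexpression, even under
a quote, with its result, which is $\kw{undef}$ if some operand is not an integer.
Both identifications are compatible with substitution.

A \emph{value} $u,v$ is a closed expression, hence an integer, a quoted closed
command or a constant. A \emph{heap} $h$ is a finite map from positive integers to
values, and $h\cdot h'$ is the union of two heaps with disjoint domains.

\subsection{Assertions and distribution axioms}
Assertions are given by
\begin{align*}
P,Q,R ::={}& \mathit{true}\mid\mathit{false}\mid e_1=e_2\mid e_1\le e_2\mid
   \emp\mid e_1\mapsto e_2\mid P\oplus Q\mid\kappa x.P\\
  &\mid \tri PeQ\mid P\otimes R\mid X(\vec e)\mid(\mu X(\vec x).P)(\vec e),
\end{align*}
where $\oplus\in\{\wedge,\vee,\Rightarrow,*\}$ and $\kappa\in\{\forall,\exists\}$.
The body $P$ of $\mu X(\vec x).P$ must be \emph{formally contractive in $X$}: each
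free occurrence of $X$ lies inside a triple or inside the right operand of a
$\otimes$. We write $e\mapsto\any$ for $\exists x.\,e\mapsto x$. If $R[\cdot]$ is
an assertion with a hole for an expression, $e\mapsto R[\any]$ stands for
$\exists x.\,e\mapsto x\wedge R[x]$.

The assertion $P\otimes R$ adds the invariant $R$ to all triples in $P$. With the
abbreviation $P\circ R=(P\otimes R)*R$ of Pottier \cite{Pottier08}, this is
expressed by the \emph{distribution axioms}
\begin{align*}
\tri PeQ\otimes R&\Leftrightarrow\tri{P\circ R}e{Q\circ R},&
(P\oplus Q)\otimes R&\Leftrightarrow(P\otimes R)\oplus(Q\otimes R),\\
(P\otimes Q)\otimes R&\Leftrightarrow P\otimes(Q\circ R),&
(\kappa x.P)\otimes R&\Leftrightarrow\kappa x.(P\otimes R)\quad(x\notin\fv(R)),
\end{align*}
and $P\otimes R\Leftrightarrow P$ for the first six forms of $P$ in the grammar.

\section{Proof Rules and the Soundness Theorem}\label{sec:rules}

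A judgement $\Xi;\Gamma\vdash P$ consists of an assertion and lists $\Xi$ and
$\Gamma$ containing its free relation variables and ordinary variables. It has no
hypotheses, and we leave the lists implicit. The logic consists of
\begin{itemize}
\item intuitionistic first-order logic with equality;
\item the laws making $*$ associative, commutative and monotone, with unit $\emp$
  and zero $\mathit{false}$, distributing over $\vee$ and $\exists$, and
  satisfying $e\mapsto e_1*e\mapsto e_2\Leftrightarrow\mathit{false}$;
\item the distribution axioms and the rules of Figure~\ref{fig:rules}.
\end{itemize}
This covers the system summarized in \cite[Appendix~A]{SBRY}, whose rule
($\otimes$-\textsc{Mono}) is derivable, and the rule (\textsc{Out}) of
\cite[Section~5]{SBRY}.

As in \cite{SBRY}, the side condition ``pure'' is read in the model: it says that
an assertion does not depend on the heap (Definition~\ref{def:valid}). Every
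first-order combination of equations, inequalities and triples will be pure. In
\cite{SBRY} triples are only ``pseudo pure'', which is the side condition of
(\textsc{UpdateInv}) and (\textsc{Out}) there. We need no such distinction.

\begin{figure}[t]
\hrule\small
\begin{mathpar}
\inferrule[Skip]{ }{\tri P{\qt{\kw{skip}}}P}
\and
\inferrule[Seq]{\tri P{\qt C}R\\ \tri R{\qt D}Q}{\tri P{\qt{C;D}}Q}
\and
\inferrule[If]{\tri{P\wedge e_0{=}e_1}{\qt C}Q\\ \tri{P\wedge e_0{\ne}e_1}{\qt D}Q}
  {\tri P{\qt{\kw{if}\ e_0{=}e_1\ \kw{then}\ C\ \kw{else}\ D}}Q}
\and
\inferrule[Update]{ }{\tri{e\mapsto\any*P}{\qt{[e]:=e_0}}{e\mapsto e_0*P}}
\and
\inferrule[Free]{ }{\tri{e\mapsto\any*P}{\qt{\kw{free}\ e}}P}
\and
\inferrule[UpdateInv]{ }{\tri{e\mapsto\any*(e_1\mapsto e_0\wedge\phi)}{\qt{[e]:=e_0}}
  {(e\mapsto e_0\wedge\phi)*(e_1\mapsto e_0\wedge\phi)}}
\and
\inferrule[New]{\tri{P*x\mapsto e}{\qt C}Q}
  {\tri P{\qt{\kw{let}\ x=\kw{new}\ e\ \kw{in}\ C}}Q}\ (x\notin\fv(P,e,Q))
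\and
\inferrule[Deref]{\tri{P*e\mapsto x}{\qt C}Q}
  {\tri{\exists x.\,P*e\mapsto x}{\qt{\kw{let}\ x=[e]\ \kw{in}\ C}}Q}\ (x\notin\fv(e,Q))
\and
\inferrule[Eval]{R[y]\Rightarrow\tri{P*e\mapsto R[\any]}yQ}
  {\tri{P*e\mapsto R[\any]}{\qt{\kw{eval}\,[e]}}Q}\ (y\text{ fresh})
\and
\inferrule[Conseq]{P'\Rightarrow P\\ Q\Rightarrow Q'}{\tri PeQ\Rightarrow\tri{P'}e{Q'}}
\and
\inferrule[Disj]{ }{\tri PeQ\wedge\tri{P'}e{Q'}\Rightarrow\tri{P\vee P'}e{Q\vee Q'}}
\and
\inferrule[ExistAux]{ }{(\forall x.\tri PeQ)\Rightarrow\tri{\exists x.P}e{\exists x.Q}}
  \ (x\notin\fv(e))
\and
\inferrule[Invariance]{ }{\tri PeQ\Rightarrow\tri{P\wedge\phi}e{Q\wedge\phi}}
\and
\inferrule[Out]{\tri{\phi\wedge P}eQ}{\phi\Rightarrow\tri PeQ}
\and
\inferrule[$*$-Frame]{ }{\tri PeQ\Rightarrow\tri{P*R}e{Q*R}}
\and
\inferrule[$\otimes$-Frame]{P}{P\otimes R}
\and
\inferrule[Unfold]{ }{(\mu X(\vec x).P)(\vec e)\Leftrightarrow
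  P[X:=\mu X(\vec x).P,\ \vec x:=\vec e]}
\and
\inferrule[RUnique]{R\Leftrightarrow P[X:=R]\\ S\Leftrightarrow P[X:=S]}{R\Leftrightarrow S}
\end{mathpar}
\hrule
\caption{Proof rules. Throughout, $\phi$ is pure. In (\textsc{RUnique}), $P$ is
formally contractive in $X$.}\label{fig:rules}
\end{figure}

Definition~\ref{def:valid} below gives a notion of validity, and a satisfaction
relation $h\models P$ that is the usual one of separation logic on assertions
without triples, $\otimes$ and recursion. We write $|h|$ for the denotation of the
heap $h$ in the domain of \cite{SBRY}. Every non-bottom element of that domain has
this form.

\begin{theorem}[Soundness]\label{thm:main}
Every axiom of the logic is valid, and every rule preserves validity. Moreover, if
a closed triple $\tri P{\qt C}Q$ is derivable and $h\models P$, then:
\begin{enumerate}
\item the execution of $C$ from $h$ does not fault, and if it ends in $h'$ then
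  $h'\models Q$;
\item in the denotational semantics, $\den C\,|h|$ is either $\bot$ or $|h'|$ for
  some $h'\models Q$. In particular it is not $\err$.
\end{enumerate}
\end{theorem}

\section{A Model of Nested Triples}\label{sec:model}

\subsection{Overview}
In \cite{SBRY} a world $w$ is, up to an isomorphism $\iota$, a function from worlds
to sets of heaps. Two constructs make use of it. A triple conjoins the set
$I(w)=\iota^{-1}(w)(\emp)$ to its pre- and postcondition, and $P\otimes R$
evaluates $P$ in a composite world $\iota(\den R)\circ w$. The calculation that
verifies the distribution axioms there shows that
\[
I(\iota(\den R)\circ w)=\den R\,w*I(w).
\]
So the invariant of the new world is determined by the meaning of $R$ and the
invariant of the old world, and nothing else about a world is ever consulted. Our
idea is to keep only the invariant, and to turn this equation into the definition
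of $\otimes$. No result of \cite{SBRY} is used in what follows.

\subsection{Semantics of commands}
A \emph{state} is a pair $(n,h)$ of a \emph{counter} $n\in\NN$ and a heap. The
counter is a step index \cite{AM01} that bounds the number of calls to stored
code. A closed command $C$ sends a state to an outcome $\run C(n,h)$, which is a
state, $\err$ or $\bot$:
\begin{align*}
\run{\kw{skip}}(n,h)&=(n,h)\\
\run{C;D}(n,h)&=\run D(\run C(n,h)),\text{ passing on $\bot$ and $\err$}\\
\run{\kw{if}\ v{=}v'\ \kw{then}\ C\ \kw{else}\ D}(n,h)&=
  \begin{cases}\bot&\text{if neither $v$ nor $v'$ is an integer}\\
  \run C(n,h)&\text{otherwise, if $v=v'$}\\ \run D(n,h)&\text{otherwise}\end{cases}\\
\run{\kw{let}\ x=\kw{new}(\vec v)\ \kw{in}\ C}(n,h)&=
  \run{C[x:=\ell]}(n,h\cdot[\ell\mapsto v_0,\dots,\ell{+}m\mapsto v_m])\\
\run{\kw{free}\ v}(n,h)&=(n,h\setminus v)\\
\run{[v]:=v'}(n,h)&=(n,h[v\mapsto v'])\\
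\run{\kw{let}\ x=[v]\ \kw{in}\ C}(n,h)&=\run{C[x:=h(v)]}(n,h)\\
\run{\kw{eval}\,[v]}(n,h)&=\text{$\bot$ if $n=0$, and $\run{h(v)}(n-1,h)$ otherwise.}
\end{align*}
Here $\ell$ is the least address at which a block of the required size is free. In
the last four clauses the outcome is $\err$ if $v\notin\mathrm{dom}(h)$. For a
value $u$, we let $\run u$ be $\run C$ if $u=\qt C$, and constantly $\err$ if $u$
is not a quote. The definition is by recursion on $n$ and then on the size of $C$,
not counting expressions. No command increases the counter.

Erase the counter and the test $n=0$, and read the clauses as a recursive program.
This gives the ordinary \emph{execution} $\exec(C,h)$, and likewise $\exec(u,h)$.
Its result is a heap, $\err$, or $\bot$ in case of divergence. An execution that
does not diverge reaches $\kw{eval}$ some finite number $k$ of times, and then for
all $n$,
\begin{equation}\label{eq:fuel}
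\run C(n+k,h)=\begin{cases}(n,h')&\text{if }\exec(C,h)=h',\\
\err&\text{if }\exec(C,h)=\err.\end{cases}
\end{equation}

\subsection{Predicates and semantic triples}
A \emph{predicate} is a set $p$ of states such that $(n,h)\in p$ and $k\le n$ imply
$(k,h)\in p$. The set $\Pred$ of predicates is a complete Heyting algebra under
$\cap$, $\cup$ and
\[
p\Rightarrow q=\{(n,h)\mid\forall k\le n.\ (k,h)\in p\text{ implies }(k,h)\in q\}.
\]
The operation $p*q=\{(n,h\cdot h')\mid(n,h)\in p,\ (n,h')\in q\}$ is associative
and commutative, has the unit $\emp=\NN\times\{[\,]\}$, and distributes over
arbitrary unions. A predicate $s$ is \emph{pure} if membership of $(n,h)$ in $s$
depends on $n$ only. In that case
\begin{equation}\label{eq:pure}
(p\cap s)*q=(p*q)\cap s.
\end{equation}

The next definition builds in the first-order frame property, as in
\cite{BY08,BRSY08}.

\begin{definition}[Semantic triple]
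For $p,q\in\Pred$ and a value $v$, write $k\Vdash\tri pvq$ if, for all $r\in\Pred$
and all $h$,
\[
(k,h)\in p*r\quad\text{implies}\quad\run v(k,h)\in(q*r)\cup\{\bot\}.
\]
Let $\Tr(p,v,q)$ be the pure predicate
$\{(n,h)\mid\forall k<n.\ k\Vdash\tri pvq\}$.
\end{definition}

Write $p=_nq$ if $p$ and $q$ contain the same states with counter below $n$. Thus
$=_0$ relates all predicates. The operations $\bigcap$, $\bigcup$, $\Rightarrow$
and $*$ preserve $=_n$. Since commands never increase the counter, the statement
$k\Vdash\tri pvq$ involves only counters up to $k$. Hence
\begin{equation}\label{eq:guard}
p=_np'\text{ and }q=_nq'\quad\text{imply}\quad\Tr(p,v,q)=_{n+1}\Tr(p',v,q').
\end{equation}

\subsection{Semantics of assertions}
A \emph{world} is a predicate. Let $\Rel_m$ be the set of functions $f$ that send
an $m$-tuple of values and a world to a predicate, such that
\[
w=_nw'\quad\text{implies}\quad f(\vec v,w)=_{n+1}f(\vec v,w').
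\]
Extend $=_n$ pointwise to $\Rel_m$, and put $d(f,f')=\inf\{2^{-n}\mid f=_nf'\}$.
This non-empty metric space is complete: along a Cauchy sequence the states with
counter below any given bound stabilize, and each condition defining $\Pred$ and
$\Rel_m$ concerns a bounded range of counters. Call $\Phi:\Rel_m\to\Rel_m$
\emph{contractive} if $f=_nf'$ implies $\Phi f=_{n+1}\Phi f'$. By Banach's theorem
such a map has exactly one fixed point, $\mathit{fix}\,\Phi$.

Let $\rho$ assign an element of $\Rel_m$ to each $m$-ary relation variable. For $P$
without free ordinary variables we define a predicate $\den P_\rho w$. The
assertions $\mathit{true}$, $\mathit{false}$, $v=v'$ and $v\le v'$ denote the set
of all states if they hold, and $\emptyset$ if not. Here $=$ is identity of values
and $\le$ holds only between integers. The assertion $\emp$ denotes $\emp$, and
$v\mapsto v'$ denotes the set of states whose heap is $[v\mapsto v']$. The
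remaining clauses are:
\begin{align*}
\den{P\oplus Q}_\rho w&=\den P_\rho w\oplus\den Q_\rho w\\
\den{\forall x.P}_\rho w&=\textstyle\bigcap_v\den{P[x:=v]}_\rho w,\qquad
\den{\exists x.P}_\rho w=\bigcup_v\den{P[x:=v]}_\rho w\\
\den{\tri PvQ}_\rho w&=\Tr(\den P_\rho w*w,\ v,\ \den Q_\rho w*w)\\
\den{P\otimes R}_\rho w&=\den P_\rho(\den R_\rho w*w)\\
\den{X(\vec v)}_\rho w&=\rho(X)(\vec v,w)\\
\den{(\mu X(\vec x).P)(\vec v)}_\rho w&=(\mathit{fix}\,\Phi_\rho)(\vec v,w),
  \quad\text{where }\Phi_\rho(f)(\vec u,w')=\den{P[\vec x:=\vec u]}_{\rho[X:=f]}w'.
\end{align*}

\begin{lemma}[Well-definedness]\label{lem:wd}
These clauses define $\den P_\rho w$ for every $P$. Suppose that $w=_nw'$, and
that for each relation variable $Y$,
\[
\rho(Y)=_{n+1}\rho'(Y),\quad\text{or}\quad
\rho(Y)=_n\rho'(Y)\text{ and $P$ is formally contractive in $Y$}.
\]
Then $\den P_\rho w=_{n+1}\den P_{\rho'}w'$.
\end{lemma}

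\begin{proof}
We use induction on the size of $P$, not counting expressions. The statement for
$n-1$ has the following consequence, which is trivial for $n=0$:
\begin{equation}\label{eq:weak}
\text{if $w=_nw'$ and $\rho(Y)=_n\rho'(Y)$ for all $Y$, then }
\den P_\rho w=_n\den P_{\rho'}w'.
\end{equation}
The first six forms of assertion depend on neither $\rho$ nor $w$, and the
connectives and quantifiers preserve $=_{n+1}$. Four cases remain.
\begin{itemize}
\item The assertion $X(\vec v)$ is not formally contractive in $X$. So
  $\rho(X)(\vec v,w)=_{n+1}\rho'(X)(\vec v,w)=_{n+1}\rho'(X)(\vec v,w')$.
\item For $\tri PvQ$, apply \eqref{eq:weak} to $P$ and $Q$, and then
  \eqref{eq:guard}.
\item For $P\otimes R$, \eqref{eq:weak} gives
  $\den R_\rho w*w=_n\den R_{\rho'}w'*w'$. Apply the induction hypothesis for $P$
  to these two worlds. This is allowed because $P$ is formally contractive in
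  every variable in which $P\otimes R$ is.
\item For $(\mu X(\vec x).P)(\vec v)$, the induction hypothesis shows that
  $\Phi_\rho$ maps $\Rel_m$ to itself (vary the world) and is contractive (vary
  $X$). So $f=\mathit{fix}\,\Phi_\rho$ and $f'=\mathit{fix}\,\Phi_{\rho'}$ exist.
  If $f=_kf'$ and $k\le n$, the induction hypothesis at $k$ gives
  $f=\Phi_\rho f=_{k+1}\Phi_{\rho'}f'=f'$. Starting from $k=0$ we reach
  $f=_{n+1}f'$. Hence $f(\vec v,w)=_{n+1}f'(\vec v,w)=_{n+1}f'(\vec v,w')$.
  \qedhere
\end{itemize}
\end{proof}

\begin{definition}[Validity, purity, satisfaction]\label{def:valid}
Let $\sigma$ range over substitutions of values for the free ordinary variables of
$P$. The judgement $\Xi;\Gamma\vdash P$ is \emph{valid} if $\den{P\sigma}_\rho w$
contains all states, for all $\sigma$, $\rho$ and $w$. The assertion $P$ is
\emph{pure} if all these predicates are pure. For closed $P$, we write
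$h\models P$ if $(n,h)\in\den P\,\emp$ for every $n$.
\end{definition}

Thus $P\Rightarrow Q$ is valid exactly when
$\den{P\sigma}_\rho w\subseteq\den{Q\sigma}_\rho w$ always holds. A closed
assertion without triples, $\otimes$ and recursion depends on neither the world
nor the counter, so $\models$ has its usual meaning there.

\subsection{Soundness of the rules}
In each fixed world, the rules of first-order logic and the laws of $*$ hold by
the algebraic properties of $\Pred$ noted above. For the other rules we fix
$\sigma$ and $\rho$ and drop them from the notation.

\begin{lemma}[Distribution axioms and $\otimes$-Frame]\label{lem:dist}
The distribution axioms are valid, and \textup{($\otimes$-\textsc{Frame})}
preserves validity.
\end{lemma}

\begin{proof}
Put $w'=\den R\,w*w$, so that $\den{P\otimes R}\,w=\den P\,w'$. If $P$ is valid
then the latter contains all states, which proves ($\otimes$-\textsc{Frame}). By
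associativity of $*$, every assertion $Q$ satisfies
\[
\den{Q\circ R}\,w*w=(\den Q\,w'*\den R\,w)*w=\den Q\,w'*w'.
\]
Therefore
\begin{align*}
\den{\tri PeQ\otimes R}\,w&=\Tr(\den P\,w'*w',\,e,\,\den Q\,w'*w')
  =\den{\tri{P\circ R}e{Q\circ R}}\,w,\\
\den{(P\otimes Q)\otimes R}\,w&=\den P(\den Q\,w'*w')=\den{P\otimes(Q\circ R)}\,w.
\end{align*}
In each of the other distribution axioms, both sides unfold to the same expression
in $w'$.
\end{proof}

\begin{lemma}[Recursive assertions]
\textup{(\textsc{Unfold})} is valid, and \textup{(\textsc{RUnique})} preserves
validity.
\end{lemma}

\begin{proof}
By induction on $P$, substituting an assertion for $X$ in $P$ has the same effect
as binding $X$ in $\rho$ to the meaning of that assertion, which lies in $\Rel_m$
by Lemma~\ref{lem:wd}. So (\textsc{Unfold}) is the fixed point equation for
$\Phi_\rho$. The premises of (\textsc{RUnique}) say that $\den R$ and $\den S$ are
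fixed points of the map $f\mapsto\den P_{\rho[X:=f]}$ on $\Rel_0$. This map is
contractive by Lemma~\ref{lem:wd}, so $\den R=\den S$.
\end{proof}

\begin{lemma}[Structural rules]
\textup{($*$-\textsc{Frame})}, \textup{(\textsc{Conseq})},
\textup{(\textsc{Disj})}, \textup{(\textsc{ExistAux})},
\textup{(\textsc{Invariance})} and \textup{(\textsc{Out})} are sound.
\end{lemma}

\begin{proof}
Let $p=\den P\,w*w$ and $q=\den Q\,w*w$. For ($*$-\textsc{Frame}), use the frame
$\den R\,w*r$ in the definition of $k\Vdash\tri peq$. The predicate $\Tr(p,e,q)$ is
antitone in $p$ and monotone in $q$, which gives (\textsc{Conseq}). Since $*$
distributes over unions,
$\bigcap_i\Tr(p_i,e,q_i)\subseteq\Tr(\bigcup_ip_i,e,\bigcup_iq_i)$. This gives
(\textsc{Disj}) and (\textsc{ExistAux}).

Now let $s=\den\phi\,w$. By \eqref{eq:pure}, conjoining $\phi$ to $P$ replaces
$p*r$ by $(p*r)\cap s$, and likewise for $Q$. If a state lies in $s$, then so does
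every state with the same or a smaller counter. In particular so does any state
that a command produces from it, which proves (\textsc{Invariance}). For
(\textsc{Out}), let $(n,h)\in s$ and $k<n$. All states with counter $k$ lie in $s$,
so the premise yields $k\Vdash\tri peq$.
\end{proof}

\begin{lemma}[Eval and the other commands]\label{lem:cmd}
The nine rules from \textup{(\textsc{Skip})} to \textup{(\textsc{Eval})} are sound.
\end{lemma}

\begin{proof}
Given $w$ and $r$, write $[P]$ for $\den P\,w*w*r$. A triple $\tri P{\qt C}Q$ is
valid exactly when $\run C$ maps $[P]$ into $[Q]\cup\{\bot\}$ for all $\sigma$,
$\rho$, $w$ and $r$. We fix $w$ and $r$, and use the premises for the same $w$ and
$r$.
\begin{itemize}
\item (\textsc{Eval}). Let $(n,h)\in[P*e\mapsto R[\any]]$. Then $u=h(e)$ is
  defined, and $(n,[e\mapsto u])\in\den{R[u]}\,w$. If $n=0$ the outcome is $\bot$.
  Otherwise the premise, with $y:=u$, gives
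  \[
  n-1\Vdash\tri{\den{P*e\mapsto R[\any]}\,w*w}{u}{\den Q\,w*w}.
  \]
  Since $(n-1,h)$ also lies in $[P*e\mapsto R[\any]]$, the outcome
  $\run u(n-1,h)$ lies in $[Q]\cup\{\bot\}$.
\item (\textsc{Skip}) is immediate, and (\textsc{Seq}) composes the two premises.
  In (\textsc{If}) the outcome is $\bot$ or that of one branch, and the test
  conjoined to $P$ in the premise for that branch holds in all states.
\item (\textsc{Update}) and (\textsc{Free}). A state in $[e\mapsto\any*P]$ has the
  form $(n,[e\mapsto u]\cdot h)$ with $(n,h)\in[P]$. The outcomes are
  $(n,[e\mapsto e_0]\cdot h)$ and $(n,h)$ respectively.
\item (\textsc{UpdateInv}). By \eqref{eq:pure} the postcondition has the same
  meaning as $e\mapsto e_0*(e_1\mapsto e_0\wedge\phi)$. So this axiom follows from
  (\textsc{Update}).
\item (\textsc{New}). If $(n,h)\in[P]$ and $\ell$ is the allocated address, then
  $(n,h\cdot[\ell\mapsto e])\in[P*\ell\mapsto e]$. Apply the premise with
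  $x:=\ell$.
\item (\textsc{Deref}). If $(n,h)\in[\exists x.\,P*e\mapsto x]$, then
  $(n,h)\in[P[x:=u]*e\mapsto u]$ for some $u$. Hence $h(e)=u$, and we apply the
  premise with $x:=u$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \textup{(2)}]
Lemmas~\ref{lem:dist}--\ref{lem:cmd} complete the verification of the axioms and
rules. Let $\tri P{\qt C}Q$ be closed and derivable, and let $h\models P$. Taking
$w=r=\emp$, we see that $\run C(n,h)\in\den Q\,\emp\cup\{\bot\}$ for every $n$. By
\eqref{eq:fuel}, $\exec(C,h)$ is not $\err$, and if it is a heap $h'$ then
$(n,h')\in\den Q\,\emp$ for every $n$.
\end{proof}

\section{Transfer to the Denotational Semantics}\label{sec:den}

What remains is a fact about the programming language alone, namely computational
adequacy. We prove it by the method of Pitts \cite{Pitts94,Pitts96}.

\subsection{Denotations}
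The semantics of \cite{SBRY} uses the inverse limit solution \cite{SP82} of
\[
\Heap=\mathit{Rec}(\Val),\qquad\Val=\mathbb Z_\bot\oplus\Com_\bot,\qquad
\Com=\Heap\multimap(\Heap\oplus\{\err\}_\bot),
\]
where $\multimap$ forms strict continuous functions. An element $g\ne\bot$ of
$\Heap$ is a finite record of integers and elements of $\Com$. Records with the
same domain are ordered componentwise, and a record with an entry $\bot\in\Val$
collapses to $\bot$.

For $c\in\Com$ let $c_{[0]}=\lambda g.\bot$ and
$c_{[n+1]}=\lambda g.\,(c(g_{[n]}))_{[n]}$. Here $g_{[n]}$ replaces each command
$c'$ in $g$ by $c'_{[n]}$, and $\bot$ and $\err$ are left alone. We use one
standard property of the solution, its minimal invariance \cite{Pitts96}: the
$c_{[n]}$ form a chain with least upper bound $c$.

The denotation $\den C_\eta\in\Com$ is given by the clauses for $\exec$, made
strict in the heap and with an environment $\eta$ in place of substitution. The
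expression $\qt C$ denotes $\den C_\eta$. The command $\kw{eval}\,[e]$ applies the
element of $\Com$ stored at $e$ to the heap, and gives $\err$ if there is none.
The constant $\kw{undef}$ and arithmetic on non-integers denote $\bot$. As the
further constants of Section~\ref{sec:syntax} we take one name for each
$c\in\Com$. We write $|v|$ for the denotation of a value, and $|h|$ for the record
of the denotations of the entries of $h$.

\subsection{Adequacy}
Let $L$ be the set of families $A=(A_v)$, indexed by the non-integer values, of
non-empty Scott-closed subsets of $\Com$. (Scott-closed means closed downwards and
under least upper bounds of chains.) It is a complete lattice under pointwise
inclusion. For $A\in L$ define two relations.
\begin{itemize}
\item For $d\in\Val$ and a value $v$, let $d\lhd_Av$ if $v$ is an integer and
  $d=v$, or $v$ is not an integer and $d\in A_v\cup\{\bot\}$.
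\item For a denotational result $o$ and a result $t$ of execution, let $o\lhd_At$
  if $o=\bot$, or $t=\err$, or both are heaps with the same domain and
  $\lhd_A$-related entries.
\end{itemize}
For each $t$ the set $\{o\mid o\lhd_At\}$ is Scott-closed and contains $\bot$. So
for $A,B\in L$ we obtain an element $F(A,B)$ of $L$ by
\[
F(A,B)_v=\{c\mid c(g)\lhd_B\exec(v,h)\text{ whenever }g\lhd_Ah\}.
\]

\begin{lemma}[Invariant relation]
There is $A\in L$ with $A=F(A,A)$.
\end{lemma}

\begin{proof}
The map $(A,B)\mapsto(F(B,A),F(A,B))$ is monotone on $L^{\mathit{op}}\times L$. By
Tarski's theorem there are $A$ and $B$ with $A=F(B,A)$ and $B=F(A,B)$. We show by
induction on $n$ that $c\in A_v$ implies $c_{[n]}\in B_v$. The case $n=0$ is clear.
Let $c\in A_v$ and $g\lhd_Ah$. By induction $g_{[n]}\lhd_Bh$, so
$c(g_{[n]})\lhd_A\exec(v,h)$, and by induction again
$c_{[n+1]}(g)\lhd_B\exec(v,h)$. Thus $c_{[n+1]}\in F(A,B)_v=B_v$. Taking least
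upper bounds gives $A\subseteq B$, and $B\subseteq A$ by symmetry.
\end{proof}

\begin{lemma}[Adequacy]\label{lem:adeq}
Let $C$ be closed. If $\exec(C,h)$ is a heap $h'$, then
$\den C\,|h|\in\{\bot,|h'|\}$. If $\exec(C,h)=\bot$, then $\den C\,|h|=\bot$.
\end{lemma}

\begin{proof}
The first claim follows by induction on the finite execution. By strictness we may
assume $|h|\ne\bot$, and then both sides follow the same clause, because
$\den{D[x:=v]}=\den D_{[x\mapsto|v|]}$ and $|\qt D|=\den D$.

For the second claim, fix $A=F(A,A)$ and write $\lhd$ for $\lhd_A$. We show by
simultaneous induction on $e$ and $C$ that if $\eta(x)\lhd\sigma(x)$ for all free
variables $x$, then
\[
\den e_\eta\lhd e\sigma,\qquad\text{and}\qquad
g\lhd h\ \text{ implies }\ \den C_\eta\,g\lhd\exec(C\sigma,h).
\]
Related values are either the same integer or both non-integers, which settles
arithmetic. Variables, numerals and $\kw{undef}$ are immediate. If $v$ is one of
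the further constants, then $\exec(v,h)=\err$ for all $h$, so $A_v=\Com$. For
$\qt C$, the induction hypothesis says that
$\den C_\eta\in F(A,A)_{\qt{C\sigma}}=A_{\qt{C\sigma}}$.

For commands we may assume that $g\ne\bot$ and that the execution does not fault.
Then $g$ and $h$ have the same domain, so both sides access the same addresses and
allocate the same block. In a conditional they both give $\bot$ or take the same
branch. They read and write related values, unless writing $\bot$ makes the
denotational result $\bot$. This proves the cases $\kw{skip}$, $\kw{free}$ and
assignment. It reduces the conditional and both forms of $\kw{let}$ to the
induction hypothesis. In $C;D$, either $\den C_\eta\,g=\bot$, or it is a heap
related to the heap $\exec(C\sigma,h)$ and the hypothesis for $D$ applies.
Finally, for $\kw{eval}\,[e]$ with $\ell=e\sigma$, we have
$g(\ell)\in A_{h(\ell)}=F(A,A)_{h(\ell)}$. Hence
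$g(\ell)(g)\lhd\exec(h(\ell),h)$, as required.

In particular $|v|\lhd v$ for every value $v$. So $|h|\lhd h$, and
$\den C\,|h|\lhd\exec(C,h)$. Only $\bot$ is related to $\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
By part (1), $\exec(C,h)$ is $\bot$ or a heap $h'\models Q$. Apply
Lemma~\ref{lem:adeq}.
\end{proof}

Since $\den C$ is monotone, it also maps each approximation of $|h|$ to $\bot$ or
to an approximation of $|h'|$. This matches the downward closed reading of
$\mapsto$ in \cite{SBRY}.

\section{Conclusion}

We have proved the logic of \cite{SBRY} sound with worlds that are plain
predicates. The recursive equation for worlds, the fixed point defining their
composition and the inductive proof of its associativity have been replaced by the
clause $\den{P\otimes R}\,w=\den P(\den R\,w*w)$ and the calculation in
Lemma~\ref{lem:dist}. The deep frame rule holds because validity quantifies over
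all worlds. Nothing makes assertions monotone in the world, so the unsound deep
frame axiom does not follow.

Heap predicates already serve as worlds in the models of higher-order frame rules
by Birkedal, Torp-Smith and Yang \cite{BTY06}, Birkedal and Yang \cite{BY08} and
Birkedal et al.\ \cite{BRSY08}. Triples cannot be nested there, so an invariant
does not depend on the world. What we add is that this dependence can be resolved
at the moment the invariant is framed in. A related idea, at the level of
specifications, is to make the frame an explicit second-order parameter
\cite{Benton06,CR10}.

The closest proofs are that of \cite{SBRY} and the step-indexed variant described
in its conclusion, which follows \cite{BRSSTY}. From the former we have taken the
shape of the clause for triples and the use of Banach's theorem for recursive
assertions, and from the latter the use of step-indexed predicates over an
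operational semantics. Both rely on recursive worlds. Section~\ref{sec:model}
alone gives soundness for the operational semantics, as the step-indexed variant
does.

Our interpretation of assertions is not that of \cite{SBRY}, and the two models
differ on some assertions that the logic does not derive. Here equality of code is
syntactic, and the constants naming elements of $\Com$ can be stored and copied
but satisfy only vacuous triples. Triples are independent of the heap here,
whereas in \cite{SBRY} they depend on its rank. This matters for
(\textsc{UpdateInv}). The argument for that axiom in \cite[Appendix~B]{SBRY} takes
the cell $e_1$ to hold the value of $e_0$, although the points-to clause there
guarantees only an approximation of it. With a counter the axiom follows directly
from (\textsc{Update}).

Pottier \cite{Pottier13} gives a syntactic soundness proof for a different system,
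a type-and-capability calculus with both frame and anti-frame rules. Semantic
models of the anti-frame rule \cite{Pottier08,SYBPR10} need an order on worlds.
That rule is not part of the logic considered here, and we make no claim that its
models can be simplified in the same way.

\end{document}
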